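\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfQ}{\mathfrak{Q}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfd}{\mathfrak{d}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ohat}{\widehat{\mathcal{O}}}
\newcommand{\R}{\mathbb{R}}
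\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Monochromatic Bubbles of Congruent Primes]
{Monochromatic Bubbles of Congruent Primes in Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thorne found discs in imaginary quadratic fields which contain many primes,
each a unit multiple of $a$ modulo $q$. We remove the units from this
statement, extend it to all number fields of degree at least two, and raise
the exponent of $\log\log$ in his bound above $1$ for every modulus.
We also show that the primes may be required to share a color, in an
arbitrary coloring with two colors if the field is quadratic, and with
finitely many colors if the degree is at least three. In the latter case
their Frobenius class in any Galois extension may be prescribed as well.
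\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

By a theorem of Shiu \cite{shiu}, every reduced residue class contains
arbitrarily long strings of consecutive primes. Thorne \cite{thorne} proved
a two-dimensional version. If $K$ is imaginary quadratic, $q\ne2$ and
$(a,q)=1$, he found a disc containing at least $k$ primes, each congruent
modulo $q$ to $ua$ for some unit $u$. For large $k$, its center $x_0$ satisfies
\begin{equation}\label{thorne_bound}
\frac1{\phi(q)}\left(\frac{\log_2|x_0|\,\log_4|x_0|}{(\log_3|x_0|)^2}
\right)^{\omega_K/h_K\phi(q)}\ll k .
\end{equation}
Here $\log_j$ is the $j$-fold logarithm, $\omega_K=|\calO_K^\times|$,
$h_K$ is the class number, and $\phi$ is Euler's function for $\calO_K$.
He raised the problem of eliminating the units $u$.

Over $\Z$, the Maynard--Tao sieve has since produced strings of bounded
diameter \cite{BFT}, and strings of $\gg\log_2X$ congruent primes below $X$
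\cite[Theorem 3.3]{maynard}. Castillo, Hall, Lemke Oliver, Pollack and
Thompson \cite{CHLPT} carried this sieve to number fields, which brings the
bare existence of discs without the units within reach of the method of
\cite{BFT}. The natural benchmark today is therefore $\log_2X$ primes.
Our first theorem exceeds it by a power.

Let $K$ be a number field of degree $n\ge2$, and fix a Euclidean norm on
$V=K\otimes\R$. A \emph{prime} is an element of $\calO_K$ generating a
nonzero prime ideal, and a \emph{bubble} is an open ball
$B(r,x_0)=\{x\in V:|x-x_0|<r\}$. For an ideal
$\mfq=\prod\mfq_i^{e_i}\ne\calO_K$, let $\tau=\prod(e_i+1)$ be its number of
divisors, with one adjustment: if $\mfq_i\mid2$ and $8\mid e_i+1$, the factor
$e_i+1$ is replaced by $e_i+2$. Let $a\in\calO_K$ be coprime to $\mfq$.

\begin{theorem}\label{thm_main}
For every sufficiently large $X$ there is a bubble $B(r,x_0)$, with
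$|x_0|\asymp X$, in which every prime is congruent to $a$ modulo $\mfq$ and
the number of primes is
\begin{equation}\label{main_bound}
\gg_{K,\mfq}\ \log_2X\left(\frac{\log_2X}{\log_3X}\right)^{1/\tau}.
\end{equation}
\end{theorem}

The exponent in \eqref{thorne_bound} is at most $1/2$ in the nontrivial cases,
and it tends to zero as $h_K\phi(q)$ grows. The exponent $1+1/\tau$ in
\eqref{main_bound} always exceeds $1$, and equals $3/2$ for every prime modulus.

\begin{example}
For $K=\Q(i)$ and $q=5+i=(1+i)(3-2i)$, the example considered in
\cite{thorne}, the exponent in \eqref{thorne_bound} is $1/3$. All large
primes are $1$ modulo $1+i$, so Theorem \ref{thm_main} with $\mfq=(3-2i)$
gives the exponent $3/2$, with all the primes in a single class modulo $q$.
\end{example}

Our second theorem has no counterpart over $\Z$, where the primes can be
colored alternately. No regularity is assumed of the colorings.

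\begin{theorem}\label{thm_color}
Color the primes congruent to $a$ modulo $\mfq$ with two colors if $n=2$, or
with finitely many colors if $n\ge3$. For every $k$ and every sufficiently
large $X$, there is a bubble with $|x_0|\asymp X$ which contains at least $k$
primes, and in which all primes are congruent to $a$ modulo $\mfq$ and have
the same color.

If $n=2$, the statement is false for four colors, already when $k=2$.
\end{theorem}

Thorne's congruence condition prescribes the Frobenius element in a ray class
field. From degree three onward, the extension need not be abelian.

\begin{theorem}\label{thm_frob}
Suppose $n\ge3$. Let $M/K$ be a finite Galois extension, and let $\pi_0$ be a
prime of $K$ which is coprime to $\mfq$ and unramified in $M$. For every $k$
and every sufficiently large $X$, there is a bubble with $|x_0|\asymp X$ which
contains at least $k$ primes, and in which all primes are congruent to $\pi_0$
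modulo $\mfq$ and have the same Frobenius class in $M/K$ as $\pi_0$.
They may also be required to share a color in any given finite coloring.
\end{theorem}

\begin{remarks}
One can always have exactly $k$ primes: shrink the bubble slightly, move its
center so that the distances to its primes are distinct, and shrink it again.

Two questions are left open. We do not know whether Theorem \ref{thm_color}
holds for three colors in quadratic fields; this is the only undecided case.
Also, a random model suggests that \eqref{main_bound} could be replaced by a
quantity of size about $\log X$, and we do not approach this.
\end{remarks}

The proofs share one analytic tool. Suppose that a choice of residue classes
modulo small primes leaves at most $c\log X$ unwanted positions in a ball.
We construct a random translate of the ball in which these positions almost
certainly contain no prime, while each of the other positions keeps its usual
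chance of being prime, up to a constant factor. The weight which removes the
unwanted primes is due to OpenAI \cite{openai}, who used it for long gaps
between primes; see also Radomskii's account \cite{radomskii}. (For prime-free
discs in imaginary quadratic fields, see Khale \cite{khale}.) We must also
count primes against this weight. We do so by Gallagher's method
\cite{gallagher}, using that a nonnegative function has no Fourier
coefficient larger than its mean.

For Theorem \ref{thm_main} we combine this tool with a construction in the
spirit of Shiu's. The favored class is placed on the multiples of $\mfq$,
which are preserved by units, and is singled out by characters to an auxiliary
modulus. For the other two theorems we confine the primes to small cells around
the points of a special configuration. Configurations that force monochromatic
rectangles or discs were found by Chen, Pach, Szegedy and Tardos \cite{CPST},
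by Pach, Tardos and T\'oth \cite{PTT}, and, for discs and three colors, by
Dam\'asdi and P\'alv\"olgyi \cite{DP}. Only a small proportion of our cells
will contain a prime, and we cannot say which, so we need density versions of
such results.

Section \ref{sec_primes} counts primes against nonnegative weights, and
Section \ref{sec_sieve} constructs the random translate. The geometry is in
Section \ref{sec_geometry}. The theorems are deduced in Sections
\ref{sec_main} and \ref{sec_color}.

\medskip\noindent
{\bf Setup and notation.} We write $\calO=\calO_K$, $\N$ for the absolute norm,
and $\LL=\log X$. We fix $M$, $\mfq$ and $\pi_0$ as in Theorem \ref{thm_frob},
but allow any $n\ge2$. Passing to a multiple, we assume that $\mfq$ is divisible
by the finite part of the conductor of the largest abelian subextension of
$M/K$. Let $\calP$ be the set of primes congruent to $\pi_0$ modulo $\mfq$ with
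the same Frobenius class as $\pi_0$. For Theorems \ref{thm_main} and
\ref{thm_color} we take $M=K$ and $\pi_0\equiv a\pmod{\mfq}$. Constants may
depend on these fixed data, and $X$ is always large. We use the prime ideal
theorem and Mertens' estimates in fixed ray classes without comment.

\section{Prime elements in arithmetic progressions}\label{sec_primes}

Let $\Ohat=\prod_\mfp\calO_\mfp$. For a function $w$ on $\Ohat$ and
$g\in\calO$, put
\[
\EE w=\int_{\Ohat}w(u)\,du,\qquad
\EE_gw=\int_{\Ohat^\times}w(u-g)\,d^\times u,
\]
both with respect to Haar probability measure. We say that $w$ has
\emph{level $D$ prime to $P$} if it is a finite sum of functions, each periodic
modulo an ideal of norm at most $D$ coprime to $P$. Fix a nonzero smooth function
$\Phi\ge0$ with compact support in the connected component of $V^\times$
containing $\pi_0$.

\begin{proposition}\label{prop_primes}
There is a constant $\theta\in(0,1/5)$ with the following property. For each
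large $X$ there is an integer $P_0$, a product of at most two rational primes,
each $\gg\log\LL$, such that whenever $w\ge0$ has level $X^\theta$ prime to $P_0$
and $g\in\calO$ satisfies $|g|\le\LL$, we have
\begin{align}
\sum_{\alpha\in\calO}\Phi(\alpha/X)w(\alpha)&\asymp X^n\,\EE w,\label{count_all}\\
\sum_{\alpha+g\ \mathrm{prime}}\Phi(\alpha/X)w(\alpha)&\ll \frac{X^n}{\LL}\,\EE_gw.
\label{count_upper}
\end{align}
If in addition $w$ is supported on $\alpha+g\equiv\pi_0\pmod{\mfq}$, then
\begin{equation}\label{count_P}
\sum_{\alpha+g\in\calP}\Phi(\alpha/X)w(\alpha)\asymp\frac{X^n}{\LL}\,\EE_gw.
\end{equation}
\end{proposition}

By a Hecke character of a number field $E$ we mean a unitary character $\xi$ of
its id\`ele class group which is trivial on the diagonal copy of $\R_{>0}$.
Its conductor is $\mff_\xi$. If its archimedean components are
$(x/|x|)^{m_v}|x|^{it_v}$, with $m_v\in\{0,1\}$ at real places, we put
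$\|\xi\|=1+\max_v(|m_v|+|t_v|)$. Let $\calZ(U)$ be the multiset of pairs
$(\xi,\rho)$, where $\rho=\beta+i\gamma$ is a nontrivial zero of $L(s,\xi)$ and
$\N\mff_\xi,\|\xi\|,|\gamma|\le U$. We quote the following facts.

\begin{lemma}\label{lem_zeros}
Let $U\ge2$. With constants depending only on $E$:
\begin{enumerate}[\upshape(a)]
\item For $0\le u\le1/2$, there are $\ll U^{Cu}$ pairs in $\calZ(U)$ with
$\beta>1-u$.
\item Every pair in $\calZ(U)$ has $\beta\le1-c/\log U$, with at most one
exception. For an exception, $\xi^2=1$, $\rho$ is real, and
$1-\beta\gg(\N\mff_\xi)^{-C}$.
\end{enumerate}
\end{lemma}

Part (a) is the $\mathrm{GL}_1$ case of Thorner and Zaman's log-free density
estimate \cite[Theorem 1.2]{TZ}. Part (b) combines the classical zero-free region
\cite[Theorem 5.35]{IK}, the fact that a Dedekind zeta function has at most one
zero very near $1$ \cite[Lemma 3]{stark} (applied to biquadratic extensions of
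$E$), and Fogels' bound for a real zero \cite{fogels}.

\begin{proof}[Proof of Proposition \ref{prop_primes}]
Expand $w$ in additive characters. There are $O(X^{2\theta})$ of them, and each
coefficient is at most $\EE w$ in absolute value. A nontrivial one has order at
most $X^\theta$, so it differs from $1$ by $\gg X^{-\theta}$ on some element of a
fixed integral basis. Summation by parts in that direction shows that its sum
against $\Phi(\alpha/X)$ is $O(X^{n-1+\theta})$. This proves \eqref{count_all}.

The bound \eqref{count_upper} is contained in the case $M=K$, $\mfq=\calO$ of
\eqref{count_P}, which the argument below also covers. It therefore suffices to
prove \eqref{count_P} for each sufficiently small $\theta$, with one excluded
rational prime.

\medskip\noindent{\bf Expansion in characters.}
Put $\Psi(v,u)=\Phi((v-g)/X)w(u-g)$ on the subgroup $V^\times\times\Ohat^\times$
of the id\`eles, and $\Psi=0$ elsewhere. Let
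$\Psi^*(z)=\sum_{\alpha\in K^\times}\Psi(\alpha z)$, and let $\varpi_\mfp$ be the
id\`ele given by a uniformizer at $\mfp$. Then $\Psi^*(\varpi_\mfp^{-1})=0$
unless $\N\mfp\asymp X^n$. For such $\mfp$ the function $w$ does not depend on
the component at $\mfp$, so
\[
\Psi^*(\varpi_\mfp^{-1})=\sum_{(\pi)=\mfp}\Phi((\pi-g)/X)\,w(\pi-g).
\]
Fourier inversion on the compact group of id\`ele classes of norm one gives
\[
\Psi^*(\varpi_\mfp^{-1})=c_K\sum_\chi\widehat w(\chi)\,\chi(\mfp)\,
f_\chi(\N\mfp/X^n),
\]
where $c_K>0$, $\chi$ runs over the Hecke characters of $K$, and
\begin{align*}
\widehat w(\chi)&=\int_{\Ohat^\times}w(u-g)\chi(u)\,d^\times u,\\
f_\chi(t)&=\int_{\N v=1}\Phi(t^{1/n}v-g/X)\chi_\infty(v)\,d^\times v.
\end{align*}
We have $|\widehat w(\chi)|\le\EE_gw$, and $\widehat w(\chi)=0$ unless
$\mff_\chi$ has norm at most $X^\theta$ and is coprime to $P_0$. We consider only
such $\chi$; there are $O(X^{2\theta}U^n)$ of them with $\|\chi\|\le U$.
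The $f_\chi$ are supported in a fixed compact subset of $(0,\infty)$.
Integration by parts gives $f_\chi\ll_J\|\chi\|^{-J}$ for every $J$, and the
Mellin transforms satisfy
\begin{equation}\label{decay}
\widetilde f_\chi(s)\ll_J(\|\chi\|+|s|)^{-J}\qquad(|\Re s|\le2).
\end{equation}

Choose $\sigma$ in the Frobenius class of $\pi_0$, and let $E$ be its fixed
field. An unramified $\mfp$ has this Frobenius class if and only if some prime
ideal $\mfP\mid\mfp$ of $E$ has degree one over $K$ and Frobenius $\sigma$ in
$M/E$. Detecting the last condition with the characters $\psi$ of
$\langle\sigma\rangle$, we see that $\LL$ times the left side of \eqref{count_P}
has the same order as
\begin{equation}\label{expanded}
\sum_{\psi,\chi}\overline{\psi(\sigma)}\,\widehat w(\chi)
\sum_{\mfP}\xi(\mfP)(\log\N\mfP)f_\chi(\N\mfP/X^n),
\end{equation}
where $\xi=\psi\cdot(\chi\circ N_{E/K})$ and $\mfP$ has degree one over $K$.
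Each $\xi$ is a Hecke character of $E$, occurs $O(1)$ times, and satisfies
$\N\mff_\xi\ll X^{\theta[E:K]}$ and $\|\xi\|\ll\|\chi\|$. We insert the
remaining prime ideals and the prime powers, whose total von Mangoldt weight is
$O(X^{n/2})$. By the explicit formula and \eqref{decay}, the inner sum is
\[
1_{\xi=1}X^n\widetilde f_\chi(1)-\sum_{\beta>1/2}X^{n\rho}\widetilde f_\chi(\rho)
+O_J\big(X^{n/2}\LL\|\chi\|^{-J}\big).
\]
The error terms contribute $o(X^n)\EE_gw$ to \eqref{expanded}.

\medskip\noindent{\bf The main term.}
If $\xi=1$, then $\chi$ is trivial on norms from $M$. It is thus a character of
$\mathrm{Gal}(M/K)$, with $\mff_\chi\mid\mfq$ and
$\chi(\sigma)=\overline{\psi(\sigma)}$. On the support of $\Psi$ it takes the
constant value $\chi(\pi_0\varpi_{(\pi_0)}^{-1})=\overline{\chi(\sigma)}$.
So every such pair $(\psi,\chi)$ contributes the same amount as the trivial pair,
namely $X^n\widetilde f_1(1)\EE_gw\asymp X^n\EE_gw$.

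\medskip\noindent{\bf The zeros.}
For $U\ge X^\theta$ there are $U^{O(1)}$ terms with $U<\|\chi\|+|\gamma|\le2U$.
By \eqref{decay}, all such terms together contribute $o(X^n)\EE_gw$.
The others come from $\calZ(U_0)$, where $U_0=X^{C_1\theta}$ and $C_1$ does not
depend on $\theta$.

If $\calZ(U_0)$ has an exceptional pair, its conductor $\mff$ satisfies
$\log\N\mff\gg\log\LL$ by Lemma \ref{lem_zeros}(b). The exponents in the conductor
of a quadratic character are bounded, so $\N\mff$ has a prime factor
$\gg\log\LL$. We put this prime into $P_0$. It is unramified in $M$, so none of
our $\xi$ is exceptional. If $CC_1\theta\le1/2$, Lemma \ref{lem_zeros} now gives
\[
\sum X^{n(\beta-1)}\ll X^{-1/2}+\LL\int_{c/\log U_0}^{1/2}X^{-u}\,du
\ll X^{-1/2}+e^{-c/(C_1\theta)},
\]
the sum being over the nonexceptional pairs in $\calZ(U_0)$ with $\beta>1/2$.
For small $\theta$, the zeros therefore contribute less than half of the main term.
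\end{proof}

\section{Removing the bad primes}\label{sec_sieve}

With $\theta$ and $P_0$ as above, put
\[
x=\theta\LL/4,\qquad
\mfQ=\mfq\prod_{\N\mfp\le x,\ \mfp\nmid\mfq P_0}\mfp,\qquad
\lambda=\frac{\log\LL}{\LL}.
\]
Then $\N\mfQ\le X^{\theta/2}$ and $\N\mfQ/\phi(\mfQ)\asymp\log\LL$. A ball $\Omega$
of radius $r\ge1$ contains $c\,r^n/\N\mfd+O(r^{n-1})$ elements of any residue
class modulo $\mfd$, where $c$ is a constant. Selberg's upper bound sieve
therefore gives
\begin{equation}\label{selberg}
\#\{h\in\calO\cap\Omega:(b+h,\mfQ)=1\}\ll r^n/\log\LL\qquad(r^n\ge\LL^{1/2}),
\end{equation}
uniformly in $b\in\calO$. By a \emph{shift} we mean an element $h\in\calO$ with
$|h|\le\LL$.

\begin{proposition}\label{prop_sieve}
There is a constant $c_1>0$ with the following property. For every $b\in\calO$ and
every set $T$ of at most $c_1\LL$ shifts, there is a random element
$\alpha\equiv b\pmod{\mfQ}$, with $\alpha/X$ in the support of $\Phi$, such that:
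\begin{enumerate}[\upshape(i)]
\item $\PP(\alpha+h\text{ is prime for some }h\in T)\ll\LL^{-1/3}$.
\item $\PP(\alpha+g\in\calP)\asymp\lambda$ for each shift $g\notin T$ with
$(b+g,\mfQ)=1$ and $b+g\equiv\pi_0\pmod{\mfq}$.
\item $\PP(\alpha+g\text{ and }\alpha+g'\text{ are prime})\ll\lambda^2$ for
distinct shifts $g,g'\notin T$.
\end{enumerate}
\end{proposition}

Note that $\N(\alpha+h)\asymp X^n$ for every shift $h$, so $\alpha+h$ can be
prime only if $(b+h,\mfQ)=1$.

\subsection{Almost orthogonal functions}
Let $Y=\LL^{10n}$. Call an ideal \emph{rough} if it is squarefree, coprime to
$P_0$, and has no prime factor of norm at most $Y$. Distinct shifts are
incongruent modulo every rough prime ideal. If $\mfm$ is rough and $\N\mfm\le X$,
then for $D\ge2$
\begin{equation}\label{rough_sum}
\sum_{\substack{\mfd\text{ rough},\ \N\mfd\le D\\(\mfd,\mfm)=1}}\frac1{\phi(\mfd)}
\gg\frac{\log D}{\log\LL}.
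\end{equation}
Indeed, the sum over all squarefree $\mfd$ of norm at most $D$ is at least
$\sum_{\N\mfa\le D}1/\N\mfa\gg\log D$, and the Euler factors at the excluded
prime ideals have product $O(\log Y)$.

For rough $\mfd$ define
\[
\psi_\mfd(\alpha)=\prod_{\mfp\mid\mfd}
\frac{1-\N\mfp\cdot1_{\mfp\mid\alpha}}{\sqrt{\N\mfp-1}},
\]
which equals $\phi(\mfd)^{-1/2}$ when $(\alpha,\mfd)=1$. For a tuple
$\bd=(\mfd_h)_{h\in H}$, write $\N\bd=\prod_h\N\mfd_h$ and
$\psi_\bd(\alpha)=\prod_h\psi_{\mfd_h}(\alpha+h)$.

\begin{lemma}\label{lem_gram}
Let $H$ be a set of at most $\LL$ shifts, and let $\bd$ range over tuples of
pairwise coprime rough ideals with $\N\bd\le X$. For any real numbers $s_\bd$,
\[
\EE\Big(\sum_\bd s_\bd\psi_\bd\Big)^2=(1+O(\LL^{-1}))\sum_\bd s_\bd^2 .
\]
The same holds with $\EE_g$ in place of $\EE$, for any shift $g\notin H$.
\end{lemma}

\begin{proof}
Both measures are products of local measures. Let $p=\N\mfp$. The mean of
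$\psi_\mfp(\alpha+h)$, the mean of its square, and the mean of
$\psi_\mfp(\alpha+h)\psi_\mfp(\alpha+h')$ for $h\ne h'$ are respectively
\begin{align*}
&0,&&1,&&-\frac1{p-1}&&\text{under }\EE,\\
&-(p-1)^{-3/2},&&1+\frac{p-2}{(p-1)^2},&&-\frac{p+1}{(p-1)^2}&&\text{under }\EE_g.
\end{align*}
A tuple assigns each $\mfp$ to at most one $h$, and involves at most $\LL$ prime
ideals. So the diagonal entries of the Gram matrix of the $\psi_\bd$ are
$1+O(\LL/Y)$, and the absolute values of the entries in any row sum to at most
\[
\big(1+O(\LL/Y)\big)^{\LL}\prod_{\N\mfp>Y}\big(1+O(\LL\,\N\mfp^{-3/2})\big)
=1+O(\LL^{-1}).
\]
This symmetric matrix therefore differs from the identity by $O(\LL^{-1})$ in
operator norm.
\end{proof}

\subsection{Proof of Proposition \ref{prop_sieve}}
We use the coefficients and the truncation of \cite{openai,radomskii}. Let $\calD$
be the set of rough $\mfd$ with $0<\log\N\mfd\le\LL^{1/2}$, and for
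$\mfd\in\calD$ put
\[
\gamma_\mfd=\frac1{A\,\phi(\mfd)\log\N\mfd},\qquad\text{where}\quad
A=\sum_{\mfd\in\calD}\frac1{\phi(\mfd)\log\N\mfd}.
\]
Thus $\sum\gamma_\mfd=1$. By \eqref{rough_sum} and partial summation,
\[
A\gg\int_{\LL^{1/4}}^{\LL^{1/2}}\frac{u}{\log\LL}\,\frac{du}{u^2}\gg1.
\]
It follows, crudely, that
\begin{equation}\label{divisible}
\sum_{\mfd\in\calD,\ \mfp\mid\mfd}\gamma_\mfd\ll\LL/\N\mfp .
\end{equation}
Let $t_{(1)}=1$ and $t_\mfd=-\gamma_\mfd\sqrt{\phi(\mfd)}$ for $\mfd\in\calD$,
so that $t_\mfd^2=\gamma_\mfd/(A\log\N\mfd)$. Put $W=1+\sum_{\calD}t_\mfd^2$ and
$t_\bd=\prod_ht_{\mfd_h}$. Call a tuple with entries in $\calD\cup\{(1)\}$
\emph{admissible} if its entries are pairwise coprime and
$\N\bd\le X^{\theta/8}$. Define
\[
F=\sum_{\bd=(\mfd_h)_{h\in T}\text{ admissible}}t_\bd\psi_\bd .
\]

To see that the truncation loses little, choose the $\mfd_h$ independently with
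probabilities $t_\mfd^2/W$. By \eqref{divisible}, they fail to be pairwise coprime
with probability $O(\LL^4/Y)$. Each $\log\N\mfd_h$ has mean at most $1/A$ and
variance at most $\LL^{1/2}/A$. Fix $c_1\le1/2$ with $c_1\le\theta A/32$ for all
large $X$. Chebyshev's inequality then gives
\begin{equation}\label{tail}
\PP\big(\N\bd>X^{\theta/16}\big)\ll\LL^{-1/2},
\end{equation}
and the same holds with a coordinate omitted. Hence the sum of $t_\bd^2$ over
admissible tuples is $(1+o(1))W^{|T|}$. By Lemma \ref{lem_gram},
\begin{equation}\label{mass}
\EE F^2\sim\EE_gF^2\sim W^{|T|}\qquad(g\notin T).
\end{equation}

Choose $\alpha$ with probability proportional to $\Phi(\alpha/X)w(\alpha)$, where
$w=1_{\alpha\equiv b\ (\mfQ)}F^2$. This $w$ has level $X^\theta$ prime to $P_0$.
We have $\EE w=\EE F^2/\N\mfQ$, while $\EE_gw$ equals $\EE_gF^2/\phi(\mfQ)$ if
$(b+g,\mfQ)=1$ and vanishes otherwise. So (ii) follows from \eqref{count_all},
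\eqref{count_P} and \eqref{mass}.

For (i), fix $h\in T$. When $\alpha+h\in\Ohat^\times$ we have
\[
F(\alpha)=\sum_{\bd'}t_{\bd'}\,r(\bd')\,\psi_{\bd'}(\alpha),\qquad
r(\bd')=1-\sum_{\substack{\mfd\in\calD\\(\bd',\mfd)\text{ admissible}}}\gamma_\mfd,
\]
where $\bd'$ runs over admissible tuples indexed by $T\setminus\{h\}$. Always
$0\le r(\bd')\le1$. If $\N\bd'\le X^{\theta/16}$, then only coprimality restricts
$\mfd$, and \eqref{divisible} gives $r(\bd')\ll\LL^2/Y$. Lemma \ref{lem_gram} and
\eqref{tail} therefore give $\EE_hF^2\ll\LL^{-1/2}W^{|T|}$. By
\eqref{count_upper}, $\alpha+h$ is prime with probability
$O(\lambda\LL^{-1/2})$. Summing over $h$ proves (i).

For (iii), we insert a Selberg weight at $g'$. Put
\[
F'(\alpha)=\sum_{\bd\text{ admissible}}\frac{t_\bd\psi_\bd(\alpha)}{G_\bd}
\sum_\mfd\frac{\psi_\mfd(\alpha+g')}{\sqrt{\phi(\mfd)}},\qquad
G_\bd=\sum_\mfd\frac1{\phi(\mfd)},
\]
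where $\mfd$ runs over the rough ideals of norm at most $X^{\theta/8}$ coprime to
the entries of $\bd$. Then $F'(\alpha)=F(\alpha)$ whenever $\alpha+g'$ is a prime of
norm $\asymp X^n$. Also $G_\bd\gg1/\lambda$ by \eqref{rough_sum}, so Lemma
\ref{lem_gram} with $H=T\cup\{g'\}$ gives
$\EE_gF'^2\ll\sum t_\bd^2/G_\bd\ll\lambda W^{|T|}$. The function
$1_{\alpha\equiv b\ (\mfQ)}F'^2$ still has level $X^\theta$ prime to $P_0$, and
applying \eqref{count_upper} to it proves (iii). \qed

\section{Bubbles of Colored Points}\label{sec_geometry}

Let $Z\subset\R^n$ be finite. We say that a ball $B$ \emph{cuts out} the set
$Z\cap B$ if no point of $Z$ lies on its boundary.

\subsection{Three or more dimensions}
The random splitting in the next proof is modeled on the argument for
rectangles in \cite{CPST}.

\begin{proposition}\label{prop_space}
Let $n\ge3$, $k\ge1$ and $0<\delta<1$. There is a finite nonempty set
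$Z\subset\R^n$ such that every $Z'\subseteq Z$ with $|Z'|\ge\delta|Z|$ contains a
set of $k$ points which is cut out from $Z$ by a ball.
\end{proposition}

\begin{proof}
Let $m=\lceil2/\delta\rceil$, and let $D>km2^{km+1}/\delta$ be an integer. Take
$km^D$ abstract points, and give each word $\xi\in\{1,\dots,m\}^D$ to $k$ of them.
We shall give each point a second word $\eta$ of length $D$, one letter at a
time. A \emph{$j$-group} consists of the points with prescribed first $D-j$ letters
of $\xi$ and first $j$ letters of $\eta$.

Each $0$-group has $k$ points. Suppose that each $(j-1)$-group does. Prescribing
the first $D-j$ letters of $\xi$ and the first $j-1$ letters of $\eta$ divides the
points into $m^{D-1}$ blocks of size $km$. Split each block into $m$ labeled sets
of size $k$, uniformly and independently, and let the label be the $j$th letter
of $\eta$. These sets are the $j$-groups.

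Fix a set $Z'$ of density at least $\delta$. At each stage, a proportion at least
$\delta/2$ of the blocks contain at least $\delta km/2\ge k$ points of $Z'$. Each of
these yields a group inside $Z'$ with probability at least $2^{-km}$, whatever
happened earlier. So $Z'$ contains no group with probability at most
\[
\exp\big(-\tfrac12\delta Dm^{D-1}2^{-km}\big)<2^{-km^D}.
\]
Hence the words $\eta$ can be chosen so that every such $Z'$ contains a group.

Let $\epsilon=1/(100m)$, and place each point at
$(x,y)=(\sum_i\xi_i\epsilon^i,\sum_i\eta_i\epsilon^i)$. For a $j$-group, let $x_0$
and $y_0$ be the sums over its prescribed letters. Then
\[
\big((x-x_0)/\epsilon^{D-j}\big)^2+\big((y-y_0)/\epsilon^{j}\big)^2
\]
is at most $8m^2\epsilon^2<1/9$ on the group and at least $1/4$ at all other
points. So there is a polynomial $x^2+\kappa y^2+\ell(x,y)$, with $\ell$ affine,
which is negative on the group and positive at the other points. This persists if
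we perturb the points to make them distinct.

Finally, send $(x,y)$ to $(x,y,ty^2,0,\dots,0)$. At this point the function
\[
x_1^2+\dots+x_n^2+(\kappa-1)x_3/t+\ell(x_1,x_2)
\]
equals $x^2+\kappa y^2+\ell(x,y)+t^2y^4$. For small $t>0$, the ball on which it is
negative therefore cuts out the group.
\end{proof}

\subsection{The plane}
Here we cannot choose the color, and we can tolerate only a few bad points.
It is essential that the factor $(2k)^k$ below does not depend on $\delta$.

\begin{proposition}\label{prop_plane}
Let $k\ge1$ and $\delta>0$. There are a finite set $Z\subset\R^2$ and a probability
measure $\mu$ on $Z$ with the following property. Suppose that each point of $Z$
is red, blue, bad or blank, and that
\[
\mu(\mathrm{red})+\mu(\mathrm{blue})-(2k)^k\mu(\mathrm{bad})\ge\delta .
\]
Then some disc cuts out a set whose nonblank points are $k$ red points or $k$
blue points.
\end{proposition}

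We need a refinement of a construction of Pach, Tardos and T\'oth \cite{PTT}, who
treated whole families of siblings and paths from the root to a leaf.

\begin{lemma}\label{lem_tree}
The vertices of a finite ordered rooted tree can be placed in the plane so that
every descending path (starting at any vertex), and every set of consecutive
siblings, is cut out by a disc.
\end{lemma}

\begin{proof}
We grow the tree from its root, maintaining three conditions.
\begin{enumerate}[(a)]
\item Each family of siblings lies, in order, on the boundary of a closed disc
containing no other vertex.
\item Each descending path which does not end at a leaf is cut out by a disc.
\item For each descending path ending at a leaf $v$, some closed disc has $v$ on
its boundary, has the rest of the path in its interior, and contains no other
vertex. These discs have a common inward normal $\nu_v$ at $v$. Unless $v$ is the
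root, $\nu_v$ is the outward normal at $v$ of the disc in (a).
\end{enumerate}

To give a leaf $v$ its children, choose coordinates with $v=0$ and $\nu_v=(0,1)$.
For small $s>0$, let $\Gamma$ be the circle with center $(1,2s)$ and radius $s$.
Choose points $u_1,u_2,\dots$ in order on its upper half, at which the tangents
have slopes in $[10s,20s]$. The origin lies strictly above each of these tangents.
Place the children at the points $\epsilon u_i$.

For a disc $\Delta$ from (c) at $v$, let $\Delta_i$ be the congruent disc externally
tangent to $\epsilon\Gamma$ at $\epsilon u_i$. It contains no other child. If first
$s$ and then $\epsilon$ is small enough, $\Delta_i$ is so close to $\Delta$ that each
old vertex other than $v$ stays strictly on the same side. Moreover $v$ is interior
to $\Delta_i$, because $\epsilon^{-1}\Delta_i$ tends to the half-plane above the
tangent at $u_i$. Thus $\Delta_i$ gives (c) for the extended path, and a slight
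shrinking of $\Delta_1$ gives (b) for the old path. We discard $\Delta$.

Small discs externally tangent to $\epsilon\Gamma$ give (c) for the new one-vertex
paths, and $\epsilon\Gamma$ gives (a) for the new family. The new vertices lie
outside all the old discs we have kept: the disc from (a) through $v$ lies in the
closed lower half-plane, and the others are at positive distance from $v$.

When the tree is complete, enlarge the discs in (c) slightly. For a set of
consecutive siblings, add to the equation of the circle in (a) a small multiple of
an affine function which is negative on this set and positive on the remaining
siblings.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_plane}]
Let $m=\lceil2(2k)^k/\delta\rceil$, and apply Lemma \ref{lem_tree} to the complete
$m$-ary tree of depth $m$. Let $Z$ consist of the vertices other than the root, and
let $\mu$ spread mass $1/m$ uniformly over each level. Suppose that no disc has
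the required property.

For a vertex $v$ which is not a leaf, let $r$, $s$ and $o$ be the proportions of its
children which are red, bad and nonblank, respectively. No $k$ successive nonblank
children are all blue, so $r+s\ge o/k-1/m$.

Walk down from the root, choosing a child uniformly at each step. Let $j$ be the
number of red vertices met since the last blue or bad one, or since the start if
there has been none. Our assumption gives $j\le k-1$ throughout. The expected
increase of $(2k)^j$ in a step from $v$ is at least
\[
(2k)^j(2kr-o)\ge(2k)^j\Big(o-2ks-\frac{2k}m\Big)\ge o-(2k)^k\Big(s+\frac1m\Big).
\]
Summing over the $m$ steps, the total expected increase is at least
$m\delta-(2k)^k\ge(2k)^k$. This contradicts $j\le k-1$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

If $\mfq_i\mid2$ and $8\mid e_i+1$, we multiply $\mfq$ by $\mfq_i$. We may thus
assume that this case does not occur, and that $\tau$ is the order of
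$G=\prod_i\Z/(e_i+1)\Z$.

\begin{lemma}\label{lem_GW}
There are a nonunit $d\in\calO$ coprime to $\mfq$, an element $c\in\calO$ coprime to
$d$, and a homomorphism $\kappa$ from the ray class group modulo $d$ onto $G$, such
that $\kappa(\mfq_i)$ is the $i$th standard generator of $G$ and
$\kappa((c))=\kappa(\mfq)$.
\end{lemma}

\begin{proof}
We use the Grunwald--Wang theorem \cite[Chapter X, Theorem 5]{AT} in the following
form. Characters of order dividing $m$ of finitely many completions $K_v^\times$
are the components of an id\`ele class character of order dividing $m$, provided
that $8\nmid m$ or that the characters prescribed above $2$ are trivial.

Choose distinct prime ideals $\mfr_i\nmid2\mfq$ with $\N\mfr_i\equiv1\pmod{e_i+1}$.
For each $i$ we obtain a character $\chi_i$ of order $e_i+1$ which is unramified of
order $e_i+1$ at $\mfq_i$, has order $e_i+1$ on the units at $\mfr_i$, and is trivial
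at the other $\mfq_j$ and $\mfr_j$ and at infinity. Let $d$ be coprime to $\mfq$ and
divisible by all the conductors, and let $\kappa=(\chi_i)_i$. If $c$ is $1$ modulo
the part of $d$ coprime to all the $\mfr_j$, then $\chi_i((c))$ is the inverse of the
local value of $\chi_i$ on $c$ at $\mfr_i$. So we can prescribe $\kappa((c))$ by the
Chinese remainder theorem.
\end{proof}

Call a prime ideal $\mfp\nmid d$ \emph{neutral} if $\kappa(\mfp)=0$. The neutral
prime ideals have density $1/\tau$. Their key property is the following:
\begin{equation}\label{key}
\parbox{0.82\textwidth}{If $\beta\equiv c\pmod d$, and every prime factor of $\beta$
not dividing $\mfq$ is neutral, then $\mfq\mid\beta$.}
\end{equation}
Indeed $\kappa((\beta))=\kappa(\mfq)$, so the exponent of $\mfq_i$ in $\beta$ is
congruent to $e_i$ modulo $e_i+1$.

\medskip\noindent{\bf The residue class $b$.}
For a small constant $\eta>0$, put
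\[
y=\eta\LL\,\frac{(\log\LL)^{1+1/\tau}}{(\log\log\LL)^{1/\tau}},\qquad
\Omega=\{h\in\calO:|h|^n<y\}.
\]
Until $\eta$ is fixed, implied constants do not depend on it. Call a prime ideal
$\mfp\mid\mfQ$ with $\mfp\nmid\mfq$ \emph{free} if it is neutral or divides $d$, and
\emph{sifting} otherwise. Choose $b$ with
\[
b\equiv a+c/d\pmod{\mfq},\qquad
b\equiv c/d\pmod{\mfp}\quad\text{for sifting }\mfp,
\]
and uniformly at random modulo the free prime ideals. For $h\in\Omega$ write
$\beta=c+dh$; this is nonzero. Then $b+h\equiv a\pmod{\mfq}$ if and only if
$\mfq\mid\beta$, and a sifting prime ideal divides $b+h$ if and only if it divides
$\beta$.

Among the $h\in\Omega$ for which $\beta$ has no sifting factor, let $S_0$ consist of
those with $\mfq\mid\beta$, and $T_0$ of the rest. We claim that
\begin{equation}\label{ST}
|S_0|\gg\frac{y(\log\LL)^{1/\tau}}{\log\LL},\qquad
|T_0|\ll\frac{y(\log\log\LL)^{1/\tau}}{\log\LL}.
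\end{equation}

For the first bound, let $\mfm$ be a product of neutral prime ideals with
$\N\mfm\le y^{1/3}$. Let $\mfp$ be a prime ideal in the ray class of
$(c)(\mfq\mfm)^{-1}$ with $y^{1/2}<\N\mfp\le c_2y/\N\mfm$. Then $\mfp$ is neutral, and
$\mfq\mfm\mfp$ has a generator $\beta\equiv c\pmod d$. The units congruent to $1$
modulo $d$ have finite index in $\calO^\times$, so by Dirichlet's unit theorem we may
take $|\beta|^n\ll\N\beta$. If the constant $c_2$ is small, then
$(\beta-c)/d\in S_0$. Distinct pairs $(\mfm,\mfp)$ give distinct elements, so
\[
|S_0|\gg\frac y{\log y}\sum_\mfm\frac1{\N\mfm}
\gg\frac y{\log y}(\log y)^{1/\tau}.
\]
The last step follows from $\sum_{\N\mfa\le y^{1/3}}1/\N\mfa\gg\log y$ on removing the
Euler factors at the prime ideals which are not neutral.

For the second bound, first discard the $h$ for which $\beta$ is divisible by some
$\mfp\mid P_0$ with $\N\mfp\le x$. There are $O(y/\log\LL)$ of them. For the remaining
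$h\in T_0$, \eqref{key} shows that $(\beta)=\mfm\mfp$ with $\N\mfp>x$. Then
$\N\mfm\ll y/x\ll(\log\LL)^2$, so every prime factor of $\mfm$ is neutral or divides
$\mfq$. By the unit theorem, an ideal of norm $\nu\ll y$ has
$\ll\log^{n-1}(2+y/\nu)\ll(y/\nu)^{1/2}$ generators with $|\beta|^n\ll y$. So the number
of these $h$ is
\[
\ll\sum_\mfm\ \sum_{x<\N\mfp\ll y/\N\mfm}\Big(\frac y{\N\mfm\,\N\mfp}\Big)^{1/2}
\ll\frac y{\log x}\sum_\mfm\frac1{\N\mfm}
\ll\frac{y(\log\log\LL)^{1/\tau}}{\log\LL}.
\]
This proves \eqref{ST}.

Now let $S$ and $T$ consist of the $h$ in $S_0$ and $T_0$, respectively, with
$(b+h,\mfQ)=1$. For each $h$, the probability that $b+h$ has no free prime factor is
$\asymp(\log\LL)^{-1/\tau}$. Hence the mean of $|S|$ is $\gg y/\log\LL$, and the mean of
$|T|$ is $O(\eta\LL)$. By \eqref{selberg} we always have $|S|\ll y/\log\LL$, so
$|S|\gg y/\log\LL$ with probability $\gg1$. By Markov's inequality, $|T|>c_1\LL$ with
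probability $O(\eta)$. We fix a small $\eta$, and then $b$, so that
\[
|S|\gg y/\log\LL,\qquad|T|\le c_1\LL .
\]

\medskip\noindent{\bf The bubble.}
Take $\alpha$ from Proposition \ref{prop_sieve}, and let $N$ be the number of
$g\in S$ for which $\alpha+g$ is prime. Put $\Lambda=\lambda|S|$, so that
$\Lambda\gg y/\LL$. By (ii) and (iii), $N$ has mean $\gg\Lambda$ and mean square
$O(\Lambda^2)$. By (i) and Cauchy--Schwarz, the event that $\alpha+T$ contains a prime
contributes only $O(\Lambda\LL^{-1/6})$ to the mean of $N$. So for some $\alpha$ we
have $N\gg y/\LL$, while $\alpha+T$ contains no prime.

Every prime in $B(y^{1/n},\alpha)$ then lies in $\alpha+S$, and so is congruent to $a$
modulo $\mfq$. Since $y/\LL$ has the order \eqref{main_bound}, the theorem
follows. \qed

\section{Proof of Theorems \ref{thm_color} and \ref{thm_frob}}\label{sec_color}

\noindent{\bf Confining the primes to cells.}
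Identify $V$ isometrically with $\R^n$. For the moment let $\epsilon>0$, a finite set
$Z\subset V$, and a probability measure $\mu$ on $Z$ be arbitrary. We take $X$ large in
terms of these, but implied constants do not depend on them unless indicated.

For each subset of $Z$ which is cut out by a ball, fix one such ball. Choose $s>0$
so that the balls $B(s,z)$, $z\in Z$, are disjoint and miss the boundaries of the fixed
balls. Dilate the whole picture by the factor $(\epsilon\LL)^{1/n}/s$. Let $\Omega_z$ be
the image of $B(s,z)$, and let $\Omega$ be a ball about the origin, of volume
$O_{Z,\epsilon}(\LL)$, containing all the dilated balls.

For $b\equiv\pi_0\pmod{\mfq}$, put
\[
S_z=\{h\in\mfq\cap\Omega_z:(b+h,\mfQ)=1\},
\]
and let $T$ consist of all other $h\in\calO\cap\Omega$ with $(b+h,\mfQ)=1$. By
\eqref{selberg}, $|S_z|\ll\epsilon/\lambda$ and $|T|\ll_{Z,\epsilon}\LL/\log\LL$, so that
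$|T|\le c_1\LL$. The average of $|S_z|$ over these classes $b$ modulo $\mfQ$ is
$\gg\epsilon/\lambda$. We may therefore fix $b$ with
$\sum_z\mu(z)|S_z|\gg\epsilon/\lambda$.

Take $\alpha$ from Proposition \ref{prop_sieve}. Let $N_z$ be the number of primes in
$\alpha+S_z$, and $N_z'$ the number of these lying in $\calP$. Call $z$ \emph{good} if
$N_z=N_z'=1$, and \emph{bad} if $N_z\ge2$. Then
\[
1_{z\text{ good}}\ge N_z'-N_z(N_z-1),\qquad 1_{z\text{ bad}}\le N_z(N_z-1).
\]
By (ii) and (iii), the random variable
\[
\Xi=\mu(\mathrm{good})-(2k)^k\mu(\mathrm{bad})
\]
has mean at least $c_3\epsilon-C_3(2k)^k\epsilon^2$, where the positive constants
$c_3$ and $C_3$ do not depend on $Z$, $\mu$ or $\epsilon$. Fix $\epsilon$ so that this
quantity is positive, and call it $2\delta$. Since $\Xi\le1$, (i) shows that for some
$\alpha$ we have $\Xi\ge\delta$ while $\alpha+T$ contains no prime. All the primes in
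$\alpha+\Omega$ then lie in the sets $\alpha+S_z$. Give each good $z$ the color of its
prime.

\medskip\noindent{\bf Choosing the configuration.}
As $\delta$ does not depend on $Z$ or $\mu$, we may choose these in terms of $\delta$.

Suppose that $n\ge3$ and that there are $\ell$ colors. Take $Z$ from Proposition
\ref{prop_space}, with $\delta/\ell$ in place of $\delta$, and let $\mu$ be uniform.
The good points of some color have density at least $\delta/\ell$, so one of the fixed
balls cuts out a set consisting of $k$ of them. After dilation and translation by
$\alpha$, this ball contains exactly $k$ primes, all in $\calP$ and all of that color.
This proves Theorem \ref{thm_frob}, and Theorem \ref{thm_color} for $n\ge3$.

If $n=2$, take $Z$ and $\mu$ from Proposition \ref{prop_plane}. Here $M=K$, so
$N_z'=N_z$. A point which is neither good nor bad thus has $N_z=0$, and we call it
blank. The proposition supplies a fixed disc which, after dilation and translation,
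contains exactly $k$ primes, all congruent to $a$ and all of one color.

\medskip\noindent{\bf Four colors in the plane.}
The last assertion of Theorem \ref{thm_color} is a standard property of Delaunay
graphs (see \cite{DP}), and we recall the argument. Join two primes by a segment if
some closed disc contains them and no other prime. Such a segment contains no third
prime. Suppose that two segments have four distinct endpoints, and come from the discs
$|z-z_i|^2-r_i^2\le0$, $i=1,2$. The difference of the two left sides is an affine
function which is negative on one segment and positive on the other, so the segments
are disjoint.

The graph is therefore planar. By the four color theorem and compactness, it has a
proper coloring with four colors. Any bubble with at least two primes can be shrunk, as
in the introduction, to a closed disc with exactly two, and these have different
colors. \qed

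\end{document}
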